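\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Gradient shift and precise location of the quantum phase transition in antiferromagnetic spinor Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine theoretically where the polar to antiferromagnetic transition of a trapped spin-1 condensate lies in a nonuniform magnetic field, and how precisely a quench can find it. For any confining trap and any profile of the linear Zeeman energy, the Bogoliubov instability begins exactly where the polar state loses its energetic stability. This point lies at a strictly positive quadratic Zeeman shift $q$ unless the field is uniform. A transverse gradient near 60 mG/cm accounts for the unexplained offset of $+0.65$ Hz measured in sodium. We also show that a quench preceded by a magic-angle spin rotation has a null at $q=0$ in a uniform field, which is exact at every temperature and density. For the sodium parameters its zero-temperature quantum noise is at most 5 mHz in one shot, compared with the 130 mHz statistical error achieved so far. One additional microwave pulse takes the error below the standard quantum limit.
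\end{abstract}

\maketitle

A critical point fixed by symmetry is an ideal target for a precision experiment, since any displacement reveals a term missing from the Hamiltonian. An antiferromagnetic spin-1 Bose-Einstein condensate (BEC) has such a point. Its polar and antiferromagnetic states differ by a spin rotation, so they exchange stability when the quadratic Zeeman shift $q$ passes through zero \cite{kawaguchi,bookjans}.

Vinit and Raman located this transition in a cigar-shaped sodium BEC from the rate at which the polar state decays after a quench \cite{vinit}. Their errors were 130 mHz (statistical) and 220 mHz (calibration), to our knowledge still the smallest reported. However, they found the transition at $+0.65$ Hz, using a shifted rate curve that had no theoretical basis. Kim {\em et al.} later showed that a gradient along a weakly confined axis suppresses the decay down to {\em negative} $q$, and noted that this cannot explain a positive offset \cite{kim}. They left open how a gradient along a tightly confined axis affects the critical point. Existing theories of the trapped quench take the field to be uniform \cite{hbt,symes}, and equilibrium domains in a gradient are usually treated in the local density approximation \cite{stenger,kim}. The quantum noise of a measurement near $q=0$ has been studied for condensates small enough to have one spatial mode \cite{mirkhalaf,zhou}.

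In this paper we address both the offset and the resolution for a bulk, inhomogeneous gas. We first obtain the instability threshold for an arbitrary field profile. For weak gradients we show that the ground-state transition moves with it, and that the rate curve is displaced rigidly. This answers the question of Ref.~\cite{kim} within mean-field theory and gives a quantitative explanation for the offset of Ref.~\cite{vinit}. We then describe a modified quench whose signal changes sign at the transition and whose error falls as $N^{-1/2}$, where $N$ is the atom number. Our results are analytical, and we report no new data.

We set $\hbar=1$ and use the mean-field energy
\begin{align}
E=\int \Big[&\Psi^\dagger\Big(-\frac{\nabla^2}{2M}+V+p({\bf r})\hat F_z+q\hat F_z^2\Big)\Psi\nonumber\\
&+\frac{c_0}{2}(\Psi^\dagger\Psi)^2+\frac{c_2}{2}|\Psi^\dagger\hat{\bf F}\Psi|^2\Big]
\label{eq:E}
\end{align}
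at zero magnetization, with $c_0,c_2>0$. The spin axis $\hat{\bf z}$ lies along the bias field, and dipolar forces are neglected. The trap $V$ is smooth and grows at least quadratically, or is a connected box, in up to three dimensions. The linear Zeeman energy $p({\bf r})$ is smooth and grows at most linearly. By $O(p^k)$ we mean order $k$ in the amplitude of a fixed profile.

The polar state has all atoms in $m_F=0$, in the normalized scalar ground state $\phi>0$ with density $n=N\phi^2$ and chemical potential $\mu$. It is stationary for all $p$ and $q$. With $U({\bf r})=c_2n$, define
\begin{equation}
L=-\frac{\nabla^2}{2M}+V+c_0n-\mu,\qquad A=L+2U.
\end{equation}
Both operators have discrete spectra. We have $L\geq0$, with $\phi$ as its only zero mode, and $A>0$. Three interaction energies will appear:
\begin{equation}
U_0=\max U,\quad \bar U=\ip{\phi}{U\phi},\quad U_*=\frac{1}{2\ip{\phi}{A^{-1}\phi}}.
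\end{equation}
The function $\zeta=2U_*A^{-1}\phi$ obeys $\ip{\phi}{\zeta}=1$. A constant may be added to $p$ because magnetization is conserved, and we choose it so that $\ip{\zeta}{p\phi}=0$.

Small amplitudes $\Psi_{1}=ue^{-i\omega t}$ and $\Psi_{-1}^*=-ve^{-i\omega t}$ satisfy the Bogoliubov-de Gennes equations $[{\cal K}(\omega)+q](u,v)^T=0$, where
\begin{equation}
{\cal K}(\omega)=\begin{pmatrix}L+U+p-\omega&-U\\-U&L+U-p+\omega\end{pmatrix}.
\label{eq:K}
\end{equation}
For real $\omega$ this operator is Hermitian. Let $\lambda(\omega)$ be its lowest eigenvalue.

Our first main result is that the critical point of the quench is
\begin{equation}
q_c=-\max_{\omega}\lambda(\omega),
\label{eq:qc}
\end{equation}
for a field inhomogeneity of any shape and strength. Above $q_c$ the polar state is both energetically and dynamically stable against spin excitations. Below $q_c$ it is not a local energy minimum, and immediately below $q_c$ it has an exponentially growing mode. Moreover, $q_c>0$ unless $p$ is constant. For a weak inhomogeneity,
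\begin{equation}
q_c=q_s+O(p^4),\qquad q_s=\ip{p\phi}{A^{-1}p\phi},
\label{eq:qs}
\end{equation}
and the growth rate $\Gamma$ obeys
\begin{equation}
\Gamma^2=2U_*(q_c-q)\,[1+O(p^2+|q_c-q|)].
\label{eq:rate}
\end{equation}
Near threshold, Eq.~(\ref{eq:rate}) has the shifted square-root form fitted in Ref.~\cite{vinit}.

To prove these statements we follow the curve $\lambda(\omega)$, as in graphical Krein-signature theory \cite{kollar}. The essential point is that the off-diagonal entries of Eq.~(\ref{eq:K}) are strictly negative. The operator $e^{-{\cal K}}$ then improves positivity, so by the Perron-Frobenius theorem $\lambda(\omega)$ is nondegenerate and has an eigenvector with $u,v>0$ \cite{reed}. A nondegenerate isolated eigenvalue continues analytically to nearby complex $\omega$ \cite{kato}. Writing $|j\rangle$ and $\lambda_j$ for the normalized eigenvectors and eigenvalues, we have
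\begin{equation}
\lambda'=\|v\|^2-\|u\|^2,\quad
\lambda''=-2\sum_{j>0}\frac{|\langle j|\sigma_z|0\rangle|^2}{\lambda_j-\lambda}<0.
\end{equation}
The inequality is strict because $(u,-v)$ is not a multiple of $(u,v)$. The trial vectors $(\phi,0)$ and $(0,\phi)$ show that $\lambda\to-\infty$ as $|\omega|\to\infty$. Hence $\lambda$ has a unique maximum, at some $\omega_*$, and there $\|u\|=\|v\|$.

The quadratic form of ${\cal K}(\omega_*)+q$ is the excitation energy minus $\omega_*$ times the magnetization, and is conserved by the linearized motion. For $q>q_c$ it is positive definite, which gives both kinds of stability. For $q<q_c$ the eigenvector at $\omega_*$ lowers the energy without changing the magnetization. In addition, the analytic equation $\lambda(\omega)+q=0$ then has the complex roots
\begin{equation}
\omega=\omega_*\pm i\sqrt{\frac{2(q_c-q)}{|\lambda''(\omega_*)|}}+O(q_c-q),
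\end{equation}
which are unstable Bogoliubov frequencies.

In the variables $g=(u+v)/\sqrt2$ and $f=(u-v)/\sqrt2$,
\begin{equation}
{\cal K}(\omega)=\begin{pmatrix}L&p-\omega\\p-\omega&A\end{pmatrix}.
\label{eq:K2}
\end{equation}
The vector $(g,f)=(\phi,0)$ has zero energy, and is an eigenvector only if $p=\omega$ everywhere. Thus $q_c>0$ for nonconstant $p$. Perturbing about this vector gives $\lambda=-q_s-\omega^2/2U_*$, up to fourth order in $(p,\omega)$. Odd orders vanish because $f\to-f$ reverses the sign of $p-\omega$. It follows that $\omega_*=O(p^3)$ and
\[
\lambda+q_c=-(\omega-\omega_*)^2\left[\frac{1}{2U_*}+O(p^2+|\omega|^2)\right],
\]
which yields Eqs.~(\ref{eq:qs}) and (\ref{eq:rate}).

The error in Eq.~(\ref{eq:qs}) can be bounded explicitly when the trap is even and $p$ is odd under $x\to-x$. Let $\eta=O(p^2)$ be the supremum of $\ip{ph}{A^{-1}ph}/\ip{h}{Lh}$ over even $h\perp\phi$. If $\eta<1$, then
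\begin{equation}
\ip{p\phi}{(A+q_c)^{-1}p\phi}\leq q_c\leq\frac{q_s}{1-\eta}.
\label{eq:bounds}
\end{equation}
Indeed, symmetry gives $\omega_*=0$ and an even $g$. Eliminating $f$ from Eq.~(\ref{eq:K2}) shows that $L+q_c-p(A+q_c)^{-1}p$ is nonnegative and annihilates $g$. Its expectation value in $\phi$ gives the lower bound. For the upper bound, write $g=\gamma\phi+h$ with $h\perp\phi$, and set $\ell=\ip{h}{Lh}$. The triangle and Cauchy-Schwarz inequalities give
\begin{align*}
q_c\gamma^2+\ell&\leq\ip{pg}{A^{-1}pg}\leq\big(|\gamma|\sqrt{q_s}+\sqrt{\eta\ell}\big)^2\\
&\leq(q_s/q_c+\eta)(q_c\gamma^2+\ell),
\end{align*}
so that $q_s/q_c+\eta\geq1$.

A limit of stability need not coincide with a first-order transition. Here the two agree at leading order, since the ground state also switches at $q_s$. To see this, write $\Psi=\sqrt N\boldsymbol\psi$ in the Cartesian spin basis and put ${\bf m}=2\,{\rm Re}\boldsymbol\psi\times{\rm Im}\boldsymbol\psi$. The energy per atom above the polar state is exactly
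\begin{align}
e={}&\ip{\boldsymbol\psi}{L\boldsymbol\psi}+\frac N2\int\left[c_0(|\boldsymbol\psi|^2-\phi^2)^2+c_2{\bf m}^2\right]\nonumber\\
&+\int p\,m_z+q(1-\|\psi_z\|^2).
\label{eq:e}
\end{align}
Call the first line $e_0$, and decompose $\boldsymbol\psi=\phi\boldsymbol\xi+\boldsymbol\chi$ with $\boldsymbol\xi$ constant and $\boldsymbol\chi\perp\phi$. Below, $C$ denotes constants independent of the amplitude of $p$. The gap of $L$ gives $\ip{\boldsymbol\chi}{A\boldsymbol\chi}\leq Ce_0$. Integrating ${\bf m}$ against $\phi^2$ then gives $|{\rm Re}\boldsymbol\xi\times{\rm Im}\boldsymbol\xi|^2\leq Ce_0$. Choose the overall phase so that ${\rm Re}\boldsymbol\xi\perp{\rm Im}\boldsymbol\xi$, with the real part the longer, and let ${\bf d}$ be its direction. Then $\boldsymbol\psi=\phi{\bf d}+\boldsymbol\delta$, with $\ip{\boldsymbol\delta}{A\boldsymbol\delta}\leq Ce_0$.

Now take $q=O(p^2)$. A ground state has $e\leq0$, and $\int pm_z$ is at least linear in $\boldsymbol\delta$, so $\ip{\boldsymbol\delta}{A\boldsymbol\delta}=O(p^2)$. Let $\theta$ be the angle between ${\bf d}$ and $\hat{\bf z}$, and let $f$ be the component of ${\rm Im}\boldsymbol\delta$ along $\hat{\bf z}\times{\bf d}$. We expand Eq.~(\ref{eq:e}), bound the cubic terms by the Sobolev inequality, and discard nonnegative terms. This leaves
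\begin{align}
e&\geq\ip{f}{Af}+2\sin\theta\,\ip{p\phi}{f}+q\sin^2\theta-O(p^3)\nonumber\\
&\geq(q-q_s)\sin^2\theta-O(p^3).
\label{eq:lower}
\end{align}
The polar state has $e=0$. The unmagnetized trial state $\boldsymbol\psi\propto\phi\hat{\bf x}-i(A^{-1}p\phi)\hat{\bf y}$ has $e=q-q_s+O(p^4)$. Therefore $\sin^2\theta\leq O(p^3)/(q-q_s)$ above $q_s$, and $\cos^2\theta\leq O(p^3)/(q_s-q)$ below it. The $m_F=0$ fraction, $\cos^2\theta+O(p)$, drops from one to zero within $O(p^3)$ of $q_s$.

The shift has a simple origin. A gradient exerts no force on $m_F=0$ atoms, but it lowers the energy of the antiferromagnetic state by pulling its $m_F=\pm1$ components slightly apart. No transverse mode needs to be resonantly excited, so the effect is present even when the spin dynamics is one-dimensional. For $p=p'x$ in a harmonic trap, differentiating the Gross-Pitaevskii equation gives $(L+2c_0n)\partial_x\phi=-M\omega_x^2x\phi$. Hence $\ip{x\phi}{(L+2c_0n)^{-1}x\phi}=1/2M\omega_x^2$. For $c_2\leq c_0$, the operator $A$ lies between $L+2c_0n$ and $c_2/c_0$ times it, and so
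\begin{equation}
\frac{p'^2}{2M\omega_x^2}\leq q_s\leq\frac{c_0}{c_2}\,\frac{p'^2}{2M\omega_x^2}.
\end{equation}
The factor $c_0/c_2$ is the known enhancement of the spin-dipole polarizability \cite{sartori}, which has been measured in sodium \cite{bienaime}.

We now apply these results to Ref.~\cite{vinit}, where the bias field pointed along the long axis $y$ and $\partial_yB_y$ was cancelled. The field magnitude still varies across the cigar, and $\nabla\times{\bf B}=0$ fixes its transverse gradient $G$:
\begin{equation}
G^2=(\partial_xB_y)^2+(\partial_zB_y)^2=(\partial_yB_x)^2+(\partial_yB_z)^2.
\end{equation}
The last two derivatives could not be cancelled in that apparatus. They are the ones that Ref.~\cite{vinit} held responsible for the slow instability with a transverse bias. The same stray field must therefore raise the critical point when the bias is longitudinal.

The instability starts at the center of the cloud \cite{hbt}, which we model as a Thomas-Fermi cylinder of radius $R$. An axial wavevector $k$ only adds $k^2/2M$ to $q$, so the threshold is set by the transverse problem. In units of $R$, take $\phi^2\propto w=1-\rho^2$ and $p=p_Rx$, with $p_R=\mu_BGR/2$. Let $E_R=1/2MR^2$, and let $\langle\cdot\rangle$ denote an average with weight $w$. Then
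\[
\ip{h\phi}{Ah\phi}=E_R\langle|\nabla h|^2\rangle+2U_0\langle wh^2\rangle.
\]
For odd $h$, integration by parts turns this into
\[
E_R\langle x^2|\nabla(h/x)|^2\rangle+\langle\Lambda h^2\rangle,\qquad \Lambda=\frac{2E_R}{w}+2U_0w.
\]
Thus $A^{-1}\leq1/\Lambda$ on odd functions, which gives
\begin{equation}
q_s\leq\frac{p_R^2}{2}\int_0^1\frac{w^2(1-w)\,dw}{E_R+U_0w^2}.
\end{equation}
The Hessian of $-\ln w$ is at least 2, so the Brascamp-Lieb inequality \cite{brascamp} gives $\langle h^2\rangle-\langle h\rangle^2\leq\langle|\nabla h|^2\rangle/2$. The gap of $L$ is therefore at least $2E_R$, and
\begin{equation}
\eta\leq\frac{\max(p^2/\Lambda)}{2E_R}=p_R^2\,\frac{\sqrt{1+U_0/E_R}-1}{8U_0E_R}.
\end{equation}
For the lower bound in Eq.~(\ref{eq:bounds}) we use the Cauchy-Schwarz inequality, with $\langle x^2\rangle=1/6$ and $\langle wx^2\rangle=1/12$. This gives $q_c\geq p_R^2/(36E_R+6U_0+6q_c)$.

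The reported interaction energy is $U_0=110$ Hz. The axial radius of $355\,\mu$m and aspect ratio of 67 give $R=5.3\,\mu$m and $E_R=7.83$ Hz. With all energies in Hz,
\begin{equation}
\frac{p_R^2}{942+6q_c}\leq q_c\leq\frac{p_R^2/890}{1-(p_R/48.9)^2},
\label{eq:numbers}
\end{equation}
where $p_R=0.371$ Hz for each mG/cm of gradient. At $G=60$ mG/cm the critical point lies between 0.52 and 0.71 Hz. The measured 0.65 Hz corresponds to a gradient between 58 and 67 mG/cm. For comparison, the one background component reported in Ref.~\cite{vinit} was about 80 mG/cm. The sign and size of the offset thus follow from a stray field like the one known to be present.

This identification remains to be tested, because $G$ itself was not measured. Our model also omits the thermal cloud and the remaining axial variation of the field, including the term $(Gy)^2/2B_0$ at bias $B_0$, which matters most at the ends of the cigar. Equation (\ref{eq:numbers}) predicts a nearly parabolic dependence on an applied transverse gradient, and a shift below 1 mHz for $G<2.5$ mG/cm.

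Kim {\em et al.} inferred an equilibrium critical point near $-0.7$ Hz and tentatively attributed it to a gradient along their tight axis \cite{kim}. Since $q_c\geq0$, no linear Zeeman profile can produce this within Eq.~(\ref{eq:E}). The long-lived polar state that they observed in strong in-plane gradients is compatible with our result, which guarantees exponential growth only just below $q_c$ and does not require it to be fast.

How finely can the transition be resolved once the gradients are removed? The usual quench amplifies vacuum fluctuations, so its statistical weight comes from the number of amplified modes and not from the number of atoms. For example, the pair count in the uniform mode is geometrically distributed, with mean $\bar n=U^2\sin^2(\omega t)/\omega^2$ and $\omega^2=q(q+2U)$. At $q=0$ it gives the error
\begin{equation}
\delta q=\frac{\sqrt{\bar n(\bar n+1)}}{|\partial_q\bar n|}>\frac{3}{2Ut^2}.
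\label{eq:old}
\end{equation}

We propose instead to rotate the spins at the moment of the quench, with a short rf pulse, through the magic angle $\cos^2\theta=1/3$ familiar from magnetic resonance \cite{andrew}. After a hold time $t$, the $m_F=0$ fraction $f_0$ is measured by Stern-Gerlach imaging. Such pulses are routinely used to start spin oscillations \cite{black}. Our second main result is that, for this angle and a uniform field,
\begin{equation}
\langle f_0(t)\rangle=\tfrac13\quad\mbox{for all $t$ at $q=0$}.
\label{eq:null}
\end{equation}
This holds for the exact many-body evolution, with any spin-independent trap and any interactions invariant under spin rotations. The initial state need only be invariant under spin rotations about $\hat{\bf z}$. It may have any temperature and may contain an incoherent $m_F=\pm1$ background.

The reason is that at $q=0$ the rotation commutes with everything but the Larmor precession, which does not affect $f_0$. We may therefore drop the precession and move the pulse to the end of the hold time. Just before the pulse, the one-body spin density matrix is diagonal by symmetry, with some unknown $m_F=0$ fraction $\tilde f$. Just after it,
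\[
\langle f_0\rangle=\tilde f\cos^2\theta+\tfrac12(1-\tilde f)\sin^2\theta=\tfrac13,
\]
whatever the value of $\tilde f$. Thermal spin redistribution, raised in Ref.~\cite{vinit} as a possible source of error, cannot by itself move this null.

We compute the slope and noise at the null in zero-temperature Bogoliubov theory, that is, to leading order in $N$ at fixed $L$, $U$ and $t$. All spatial modes are kept. Write $\hat{\bf z}={\bf d}\cos\theta+{\bf e}_1\sin\theta$, where ${\bf d}$ is the rotated director, and let $(X+iY)/\sqrt2$ be the field along ${\bf e}_1$. It starts in the vacuum state. Then $f_0=\cos^2\theta+\sin2\theta\,\ip{\phi}{X}/\sqrt{2N}$. To first order in $q$, Eq.~(\ref{eq:e}) gives
\begin{equation}
\dot X=AY,\qquad \dot Y=-LX+J\phi,
\end{equation}
with $J=q\sin2\theta\sqrt{N/2}$. The solution is
\begin{equation}
\ip{\phi}{X(t)}=\ip{a(t)}{X(0)}+\ip{b(t)}{Y(0)}+JD(t).
\label{eq:sol}
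\end{equation}
Here $D(t)=\int_0^t\ip{\phi}{b(\tau)}d\tau$, and $(a,b)$ evolves from $(\phi,0)$ according to
\begin{equation}
\dot a=-Lb,\qquad\dot b=Aa.
\label{eq:ab}
\end{equation}
At the magic angle, with $\nu=\|a\|^2+\|b\|^2$, we obtain
\begin{equation}
\langle f_0\rangle=\frac13+\frac49qD,\quad
{\rm Var}f_0=\frac{2\nu}{9N},\quad
\delta q=\frac{1}{D}\sqrt{\frac{9\nu}{8N}}.
\label{eq:signal}
\end{equation}

Both $D$ and $\nu$ can be bounded for any trap. Let $\Omega_j^2$ be the eigenvalues of $A^{1/2}LA^{1/2}$, and let $W_j$ be the squared overlaps of its normalized eigenvectors with $A^{1/2}\phi$. Equation (\ref{eq:ab}) gives
\[
D(t)=\sum_jW_j\frac{1-\cos\Omega_jt}{\Omega_j^2},\qquad\sum_jW_j=2\bar U.
\]
The zero mode is proportional to $A^{-1/2}\phi$ and has $W_0=2U_*$. It is the free rotation of the director, known in the single-mode setting as the quantum rotor \cite{barnett}. Every term is nonnegative, so $D\geq U_*t^2$. Next, Eq.~(\ref{eq:ab}) conserves $\ip{a}{Aa}+\ip{b}{Lb}=2\bar U$, which implies $\|Ua\|^2\leq U_0\ip{a}{Aa}/2\leq U_0\bar U$. Since $\dot\nu=4\ip{b}{Ua}$, the quantity $\sqrt\nu$ grows at a rate of at most $2\sqrt{U_0\bar U}$. The error of one shot therefore satisfies
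\begin{equation}
\delta q\leq\sqrt{\frac{9}{8N}}\;\frac{1+2t\sqrt{U_0\bar U}}{U_*t^2}.
\label{eq:precision}
\end{equation}

A three-dimensional Thomas-Fermi profile has $\bar U=4U_0/7$, and $A\geq2U$ gives $U_*\geq2U_0/5$. The density and radii of Ref.~\cite{vinit} imply $N\gtrsim7\times10^6$. For $t=50$ ms, Eq.~(\ref{eq:precision}) gives $\delta q\leq5$ mHz, more than 25 times smaller than the statistical error of the full data set. The slope of $f_0$ is at least 1.9 per Hz, so measuring populations to 0.01 contributes a similar error. The bias field need not be calibrated to find the null. At 100 mG it must, however, be stable to about 0.1 mG to hold $q$ at this level.

The growth of $\nu$ in Eq.~(\ref{eq:precision}) comes from the spreading of the rotor, and it can be undone. Hold the unrotated gas near $q=0$ for a time $t$. Next apply a short microwave pulse with area $\int q\,dt=\kappa$, where $\tan\kappa=1/U_*t$, and then perform the magic-angle sequence. The added steps preserve the symmetry about $\hat{\bf z}$, so Eq.~(\ref{eq:null}) remains exact. The pulse acts as a lens, as in delta-kick cooling and squeezing \cite{ammann,corgier}. A related echo has beaten the standard quantum limit in a single-mode ferromagnetic BEC \cite{mao}. In the present case one uniform pulse suffices for {\em any} trap:
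\begin{equation}
\delta q\leq\sqrt{\frac{9\nu_{\rm max}}{8N}}\;\frac{1}{U_*t^2},
\label{eq:lens}
\end{equation}
where $\nu_{\rm max}$ depends on $L$ and $U$ but not on $t$.

To derive this, note that Eq.~(\ref{eq:ab}) leaves $(0,\phi)$ fixed and takes $(\zeta,0)$ to $(\zeta,s\phi)$, with $s=2U_*t$. It also preserves the complementary space $\ip{\phi}{a}=\ip{\zeta}{b}=0$. On that space the gap of $L$ makes the conserved form equivalent to the squared norm $\ip{a}{Aa}+\ip{b}{Ab}$, so the motion consists of bounded oscillations. The propagator is therefore
\begin{equation}
{\cal S}={\cal B}+s{\cal T},\qquad{\cal T}(a,b)=(0,\phi\ip{\phi}{a}),
\label{eq:split}
\end{equation}
where ${\cal B}$ is bounded uniformly in $t$ and ${\cal BT}={\cal TB}={\cal T}$. The pulse acts as ${\cal R}=\cos\kappa+{\cal J}\sin\kappa$, where ${\cal J}(a,b)=(-b,a)$. Using ${\cal T}^2=0$ and ${\cal TJT}=-{\cal T}$, we find
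\begin{align}
{\cal SRS}={}&{\cal BRB}+s\sin\kappa\,({\cal TJB}+{\cal BJT})\nonumber\\
&+s(2\cos\kappa-s\sin\kappa){\cal T}.
\end{align}
Our choice of $\kappa$ removes the last term and makes $s\sin\kappa\leq2$. Hence $\nu$ is bounded. The signal $D$ is unchanged, and Eq.~(\ref{eq:lens}) follows.

For a uniform gas, ${\cal SRS}$ reduces on the condensate mode to the rotation $-\cos\kappa+{\cal J}\sin\kappa$, so $\nu=1$. Equation (\ref{eq:lens}) then improves on Eq.~(\ref{eq:old}) by $\sqrt{2N}$. It also beats the limit $1/(2t\sqrt N)$ for independent atoms observed for the same total time, by the factor $\sqrt2\,Ut/3$. In an inhomogeneous trap the gain also grows in proportion to $t$ at long times. However, $\nu_{\rm max}$ can be large when there are slow spin modes, so a box is preferable to a long cigar. As with Eq.~(\ref{eq:signal}), the limit of large $N$ is taken first.

Finally, we check that the null follows the true critical point when a weak gradient remains. Let $\alpha+i\beta$ and $g+if$ be the components of $\boldsymbol\psi$ along ${\bf e}_1$ and $\hat{\bf z}\times{\bf d}$, and count $q$ as $O(p^2)$. At first order, Eq.~(\ref{eq:e}) gives $\dot g=Af+p\phi\sin\theta$ and $\dot f=-Lg$. Because $\ip{\zeta}{p\phi}=0$, the solution is $f=-\sin\theta\,A^{-1}p\phi$, $g=0$, plus bounded oscillations. At second order,
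\begin{align*}
\dot\alpha&=A\beta+pg\cos\theta,\\
\dot\beta&=-L\alpha+pf\cos\theta+q\phi\sin\theta\cos\theta.
\end{align*}
Collisions add no source here, since $e_0$ is even in the ${\bf e}_1$ component. The projection of the source for $\beta$ on $\phi$ has the time average $(q-q_s)\sin\theta\cos\theta$. By Eq.~(\ref{eq:split}), only this part produces a response growing as $t^2$. To the same order, $f_0=(1-\|g\|^2-\|f\|^2)\cos^2\theta+\ip{\phi}{\alpha}\sin2\theta$, and so at long times
\begin{equation}
f_0=\tfrac13+\tfrac49(q-q_s)U_*t^2+O(p^2t).
\end{equation}
The null, the instability threshold and the ground-state transition thus agree at order $p^2$.

An axial gradient $p'_y$ acts on modes too slow for this long-time limit. In the cylinder model, a gauge transformation replaces it exactly by an addition $(p_y't)^2/2M$ to $q$. Since $|\ip{\phi}{b(\tau)}|\leq2\bar U\tau$, the null moves by at most $(\bar U/U_*)\,p_y'^2t^2/12M$, where $\bar U/U_*\leq4/3$ for the cylinder. For the 0.3 mG/cm already reached in Ref.~\cite{vinit}, this is below 2.2 mHz at $t=50$ ms.

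In conclusion, a nonuniform magnetic field always moves the stability boundary of the polar condensate to positive $q$. The shift is given by Eq.~(\ref{eq:qc}), and a transverse gradient of ordinary size is enough to explain the offset seen in sodium. Once that gradient is reduced to a few mG/cm, a magic-angle quench should locate the transition at the milliHertz level, with a null that is independent of temperature and density. The effect of the thermal cloud on the slope and noise, and that of dipolar interactions on the null, remain to be calculated.

\end{document}
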